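\documentclass[aps,prb,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\eb}{\overline{\varepsilon}}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bF}{{\bf F}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\rr}{\langle r_t^2\rangle}

\begin{document}

\title{Expansion law for a nonlinear wave-packet in a self-screened random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the existing theory of the nonlinear Schr\"odinger (Gross-Pitaevskii) equation with two-dimensional white noise disorder, the mean squared radius of a wave-packet grows linearly in time, at a rate fixed by the total energy. We show that this law misses a term of the same order as the nonlinear effect it describes, because the packet screens the disorder. We derive the relation that replaces it. The new relation is complete at first order in the nonlinearity. It holds from the ballistic to the diffusive regime and for any ratio of the collision rate to the disorder scattering rate. For a packet with a position-independent spectrum, the interaction energy contributes to the expansion rate with twice the accepted weight. At long times the mean squared radius contains a term $A\ln t$, whose coefficient is found explicitly and does not depend on the disorder strength. Collisions do not restore the linear law. The center of mass of a diffusing packet can also move, which the unscreened theory forbids.
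\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Light in a disordered photonic lattice\cite{Schwartz07} and atoms released into a speckle potential\cite{Billy08,Robert10} spread by multiple scattering, and both are subject to a nonlinearity. The common model is the nonlinear Schr\"odinger equation (NLSE), or Gross-Pitaevskii equation,
\begin{equation}
i\partial_t\Psi=-\frac{\nabla^2}{2m}\Psi+u(\br)\Psi+\lambda|\Psi|^2\Psi,
\qquad \langle u(\br)u(\br')\rangle=\gamma\,\delta(\br-\br'),
\label{eq:nlse}
\end{equation}
with Gaussian disorder $u$ and $\hbar=1$. We work in two dimensions. There the density of states is $\nu=m/2\pi$, the scattering rate is $1/\tau=m\gamma$, and a linear wave of energy $\eps$ diffuses with the coefficient $D_\eps=\eps\tau/m$.

Schwiete and Finkel'stein\cite{SF10} derived a kinetic equation for this problem in which the nonlinearity acts through the smooth potential $\vartheta=2\lambda n$, where $n$ is the averaged density. Their equation implies that a diffusing packet of $N$ particles obeys
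\begin{equation}
\partial_t\rr=4D_{\eps_{tot}},\qquad
N\eps_{tot}=E_{kin}+E_{int},\qquad E_{int}=\lambda\int d\br\,n^2 .
\label{eq:old}
\end{equation}
Since $\eps_{tot}$ is conserved, the growth is strictly linear. Cherroret and Wellens\cite{CW11} obtained the same law diagrammatically. It was then shown to survive rare collisions, $\tau_{coll}\gg\tau$, both for the NLSE\cite{SF13a} and for the Bose gas.\cite{SF13b} To our knowledge it has not been refined since.

The nonlinearity enters Eq.~(\ref{eq:old}) as a relative correction $\lambda n/\eb$, where $\eb$ is the mean kinetic energy per particle. A second effect has the same size. The potential $u$ modulates the density on the scale of the wavelength, and the nonlinearity turns this modulation into a potential correlated with $u$. The scattering rate then changes by a fraction $\lambda n/\eb$, however weak the disorder is.

The mechanism is well known for electrons, as temperature-dependent screening\cite{Stern80,GD86} or scattering by Friedel oscillations,\cite{ZNA01} and we claim no novelty for the screened scattering rate itself. For a uniform Bose gas, Scoquart {\it et al.}\cite{Scoquart20} noticed that this correlation shifts the mean free time; in their problem the shift could be neglected. Variance identities for nonlinear kinetic equations with unscreened scattering were studied by Fannjiang.\cite{Fannjiang05} What is new here is a closed expression for the screened friction force on an \emph{arbitrary} nonequilibrium distribution, and the expansion law that follows from it.

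We assume
\begin{equation}
\eb\tau\gg1,\qquad p_{typ}L\gg1,\qquad
\eta\equiv|\lambda|\,\nu\max f\ll1 .
\label{eq:cond}
\end{equation}
Here $L$ is the size of the packet, $p_{typ}=\sqrt{2m\eb}$, and $f$ is the distribution function. Initially $f$ is taken to be smooth on the scale $p_{typ}$, so that $\eta\sim|\lambda|n/\eb$. The main relation requires neither $\tau_{coll}\gg\tau$ nor that $L$ exceed the mean free path $l$. Like the earlier derivations, ours is an expansion in the small parameters of Eq.~(\ref{eq:cond}); we do not attempt a mathematical proof of the kinetic limit.

Section~\ref{sec:results} states the results and can be read on its own. Section~\ref{sec:formalism} obtains the kinetic equation from the NLSE. The expansion law is derived and evaluated in Sec.~\ref{sec:evolution}, and frequent collisions are treated in Sec.~\ref{sec:coll}. Section~\ref{sec:concl} discusses the range of validity.

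\section{Discussion of the expansion law}
\label{sec:results}

\subsection{The general relation}

Let $n=\int(d\bp)f_\bp(\br,t)$, with $(d\bp)=d^2p/(2\pi)^2$, and $\rr=\int d\br\,r^2n/N$. Our main result is
\begin{equation}
\boxed{\;\tau\,\partial_t^2\rr+\partial_t\rr=4D_{\eps_{tot}}+S(t),\qquad
S(t)=\frac{8\lambda}{N}\int d\br\;\br\cdot\bK ,\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
\bK(\br,t)=\int(d\bp)(d\bp')\,f_\bp f_{\bp'}\,\frac{\bp+\bp'}{|\bp+\bp'|^2}.
\label{eq:K}
\end{equation}
Terms of second order in $\eta$ are dropped. Here $f$ is the actual distribution, shaped by the potential $\vartheta$ and by collisions, and it may be strongly anisotropic. The center of mass ${\bf X}=\int d\br\,\br\,n/N$ obeys
\begin{equation}
\tau\,\partial_t^2{\bf X}+\partial_t{\bf X}=\frac{4\lambda}{N}\int d\br\;\bK .
\label{eq:com}
\end{equation}

Consider the regime for which Eq.~(\ref{eq:old}) was proposed: $L\gg l$, $t\gg\tau$ and $\tau_{coll}\gg\tau$. The second time derivatives are then negligible and $f$ is nearly isotropic. Let $n_\eps=\nu f$ be the density per unit kinetic energy. We find the screened diffusion coefficient
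\begin{equation}
\tilde D_\eps=\frac{\tau}{m}\left(\eps+4\lambda n^<_\eps\right),\qquad
n^<_\eps=\int_0^\eps d\eps'\,n_{\eps'},
\label{eq:D}
\end{equation}
and
\begin{equation}
\bK=-\frac{\tau}{m}\int_0^\infty d\eps\;n^<_\eps\,\nabla n_\eps .
\label{eq:Kdiff}
\end{equation}
Thus the disorder seen by a particle is screened by all slower particles and by no faster ones.

Suppose that at some moment the spectrum is the same everywhere, $n_\eps=n(\br)w(\eps)$ with $\int w\,d\eps=1$. Then $\bK=-(\tau/4m)\nabla n^2$ for any $w$, and
\begin{equation}
\partial_t\rr=\frac{4\tau}{mN}\left(E_{kin}+2E_{int}\right).
\label{eq:double}
\end{equation}
The missing term is therefore exactly as large as the nonlinear term kept in Eq.~(\ref{eq:old}). Moreover, $E_{kin}+2E_{int}$ is not conserved.

\subsection{The collisionless regime}

At first order in $\lambda$ collisions are absent, and the diffusive problem can be solved for arbitrary initial data, see Eq.~(\ref{eq:sol}). At long times
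\begin{equation}
\rr=4D_{\eps_{tot}}t+A\ln t+{\rm const}+o(1),\qquad
A=\frac{2\lambda N}{\pi}\int d\eps\,d\eps'\,w(\eps)w(\eps')\,
\frac{\min(\eps,\eps')}{(\eps+\eps')^2},
\label{eq:log}
\end{equation}
where $w$ is the normalized energy spectrum of the whole packet. Equation~(\ref{eq:old}) thus gives only the asymptotic slope. The coefficient $A$ has the sign of $\lambda$ for every spectrum. It depends neither on the disorder strength nor on the initial shape.

For example, take a packet that is Gaussian in both position and momentum, so that $w=e^{-\eps/\eb}/\eb$. Throughout the diffusive regime
\begin{equation}
\rr=\langle r_0^2\rangle+4D_{\eps_{tot}}t
+\frac{\lambda N}{2\pi\eb}\Big[1+(1-y)\,e^{y}E_1(y)\Big],\qquad
y=\frac{\langle r_0^2\rangle}{2D_{\eb}\,t},
\label{eq:gauss}
\end{equation}
where $E_1(y)=\int_y^\infty ds\,e^{-s}/s$. In this case $A=\lambda N/2\pi\eb$.

In the unscreened theory the diffusive current is a pure gradient, so the center of mass cannot move. The field (\ref{eq:Kdiff}) is in general not a gradient. Take two rotationally symmetric, non-overlapping packets with $N/2$ particles each, a distance $b$ apart, whose energies lie in disjoint bands, $\eps_1>\eps_2$. Their common center of mass is eventually displaced by
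\begin{equation}
\Delta X=\frac{\lambda N}{2\pi b}\left\langle\frac{1}{\eps_1+\eps_2}\right\rangle ,
\label{eq:drift}
\end{equation}
measured toward the slower packet. The brackets denote the average over the two spectra.

\subsection{The influence of collisions}

Collisions leave Eq.~(\ref{eq:main}) unchanged and affect $S$ only through $f$. For the NLSE they die out as the packet expands, and Eq.~(\ref{eq:log}) then applies with the final spectrum. In a Bose gas with small occupation numbers they can maintain local equilibrium indefinitely. For that case we find a self-similar expansion in which the logarithm is again present, with
\begin{equation}
A=\frac{2\lambda N}{3\pi\eb}.
\label{eq:Ath}
\end{equation}

\section{Basic formalism}
\label{sec:formalism}

\subsection{Average over the field}

Let the initial field be a circular Gaussian random field, independent of $u$, such as a speckle beam. For $\lambda=0$ it stays Gaussian in every realization of $u$. Its fourth cumulant is therefore of order $\lambda$.

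Let $W(\br,\bp,t)$ be the Wigner function, averaged over the initial field at \emph{fixed} $u$. Equation~(\ref{eq:nlse}) and Wick's theorem give
\begin{equation}
(\partial_t+\bv\cdot\nabla)W(\bp)=-i\int(d\bq)\,V_\bq\,e^{i\bq\cdot\br}
\left[W(\bp-\bq/2)-W(\bp+\bq/2)\right]+O(\lambda^2),
\label{eq:W}
\end{equation}
where $\bv=\bp/m$ and $V=u+2\lambda\int(d\bp)W$. This equation is exact at first order in $\lambda$. It also holds for a normal Bose gas.

The $\lambda^2$ term yields the usual collision integral $I_{coll}$.\cite{ZLF92,SF13a,SF13b} We use only the fact that $I_{coll}$ is local and conserves number, momentum and kinetic energy.

For a coherent initial wave, the results apply once the unscattered component has decayed. This requires the local Gaussian statistics that already underlies the factor 2 in $\vartheta=2\lambda n$.

\subsection{Average over the disorder}

We use the standard two-scale expansion of the Wigner equation.\cite{RPK96} Write $W=f+\delta W$ and $V=\vartheta+\delta V$, where $f$ and $\vartheta$ are the disorder averages. The fluctuating potential is
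\begin{equation}
\delta V=u+2\lambda\,\delta n,\qquad \delta n=\int(d\bp)\,\delta W .
\end{equation}
The theory of Refs.~\onlinecite{SF10,CW11,SF13a,SF13b} corresponds to setting $\delta V=u$.

The relevant Fourier components have $q\sim p_{typ}$. They adjust within a time $1/\eb$ and over a wavelength, and on these scales $f$ is constant. Linearizing Eq.~(\ref{eq:W}) in the fluctuations gives
\begin{equation}
\delta W_\bq(\bp)=-\delta V_\bq\,\frac{f_{\bp-\bq/2}-f_{\bp+\bq/2}}{\bv\cdot\bq-i0}.
\label{eq:dW}
\end{equation}
Hence $\delta n_\bq=-\Pi(\bq)\,\delta V_\bq$ and $\delta V_\bq=u_\bq/\kappa(\bq)$, where
\begin{equation}
\Pi(\bq)=\int(d\bp)\,\frac{f_{\bp-\bq/2}-f_{\bp+\bq/2}}{\bv\cdot\bq-i0}=\Pi^*(-\bq),
\qquad \kappa=1+2\lambda\Pi .
\label{eq:Pi}
\end{equation}

Now average Eq.~(\ref{eq:W}) over the disorder. With Eq.~(\ref{eq:dW}), the product $\delta V\delta W$ contributes
\begin{equation}
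-i\int(d\bq)\,\frac{\gamma}{|\kappa(\bq)|^2}
\left[\frac{f_\bp-f_{\bp-\bq}}{\eps_\bp-\eps_{\bp-\bq}+i0}
-\frac{f_{\bp+\bq}-f_\bp}{\eps_{\bp+\bq}-\eps_\bp+i0}\right],
\end{equation}
where $\eps_\bp=p^2/2m$. After $\bq\to-\bq$ in the second term, the principal values cancel. The smooth potential is expanded to first order in gradients. The result is
\begin{gather}
\partial_tf+\bv\cdot\nabla f-\nabla\vartheta\cdot\nabla_\bp f=I_{dis}+I_{coll},
\label{eq:kin}\\
I_{dis}=2\pi\gamma\int(d\bp')\,
\frac{\delta(\eps_\bp-\eps_{\bp'})}{|\kappa(\bp-\bp')|^2}\,(f_{\bp'}-f_\bp).
\label{eq:Idis}
\end{gather}
Since $\kappa-1\sim\eta$ contains no power of $\gamma$, screening persists for arbitrarily weak disorder.

\subsection{Accuracy}

Three kinds of terms have been omitted. Higher Born terms and interference corrections, including the contribution of $q\lesssim1/l$, are of relative order $1/\eb\tau$ up to logarithms.\cite{SF13a} Higher gradients are small in $1/p_{typ}L$. Terms containing both the disorder and the fourth cumulant are of order $\eta^2/\tau$. For this last reason we use Eq.~(\ref{eq:Idis}) only to first order in $\eta$.

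In the diffusive regime the current $\bj$ is itself small, so the omitted terms should also be checked in the momentum balance. By rotational invariance, a force must be proportional either to the anisotropy of $f$ or to a gradient. Omitted forces of the first type must involve the disorder, because the nonlinearity conserves momentum. They are smaller than $m\bj/\tau$ by a factor $\eta^2$ or $1/\eb\tau$. Those of the second type correct the pressure gradient by the same relative amounts.

\section{Time evolution of the packet}
\label{sec:evolution}

\subsection{Friction force}

The force density exerted by the disorder is $\bF=\int(d\bp)\,\bp\,I_{dis}$. Symmetrize in $\bp$ and $\bp'$, and use ${\rm Im}\,\Pi=\pi\int(d\bp)(f_{\bp-\bq/2}-f_{\bp+\bq/2})\,\delta(\bv\cdot\bq)$. This gives
\begin{equation}
\bF=\gamma\int(d\bq)\,\bq\,\frac{{\rm Im}\,\Pi}{|\kappa|^2}
=\gamma\int(d\bq)\,\bq\;{\rm Im}\left[\Pi-2\lambda\Pi^2\right]+O(\lambda^2).
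\label{eq:F0}
\end{equation}
The first term is the unscreened force. For $\kappa=1$, Eq.~(\ref{eq:Idis}) relaxes $f$ to its angular average at the rate $1/\tau$. This term therefore equals $-m\bj/\tau$, with $\bj=\int(d\bp)\,\bv f$.

For the second term put $\bq=2k\bn$ with $|\bn|=1$. Shifting the integration variable in Eq.~(\ref{eq:Pi}) gives
\begin{equation}
\Pi(2k\bn)=m\int(d\bp)\,\frac{f_\bp}{k^2+\alpha_\bp^2},\qquad
\alpha_\bp=\delta+i\,\bp\cdot\bn,\quad\delta\to+0 .
\label{eq:Pik}
\end{equation}
Since ${\rm Re}\,\alpha_\bp>0$, the radial integral is
\begin{equation}
\int_0^\infty\frac{k^2\,dk}{(k^2+\alpha_\bp^2)(k^2+\alpha_{\bp'}^2)}
=\frac{\pi}{2(\alpha_\bp+\alpha_{\bp'})}.
\end{equation}
It depends only on the total momentum ${\bf P}=\bp+\bp'$. The integral over the direction $\phi$ of $\bn$ is
\begin{equation}
\int_0^{2\pi}d\phi\;\bn\;{\rm Im}\,\frac{1}{2\delta+i\,{\bf P}\cdot\bn}
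=-2\pi\frac{\bf P}{P^2}\left(1-\frac{2\delta}{\sqrt{P^2+4\delta^2}}\right).
\end{equation}
The singularity $1/P$ is integrable, so the limit $\delta\to0$ can be taken under the momentum integrals. Using $(d\bq)\,\bq=8k^2dk\,d\phi\,\bn/(2\pi)^2$, we obtain
\begin{equation}
\int(d\bq)\,\bq\;{\rm Im}\,\Pi^2
=\frac{8m^2}{(2\pi)^2}\cdot\frac{\pi}{2}\cdot(-2\pi)\,\bK=-2m^2\bK .
\end{equation}
With $\gamma=1/m\tau$, the force is
\begin{equation}
\bF=-\frac{m}{\tau}\left(\bj-4\lambda\bK\right).
\label{eq:F}
\end{equation}
Appendix~\ref{app:checks} tests the sign and magnitude of the correction against two published results.

\subsection{Moments}

Both collision integrals conserve number and kinetic energy. Hence $\partial_tn+\nabla\cdot\bj=0$, and
\begin{equation}
\partial_tE_{kin}=-\int d\br\;\bj\cdot\nabla\vartheta
=-\int d\br\;\vartheta\,\partial_tn=-\partial_tE_{int},
\end{equation}
so that $\eps_{tot}$ is constant. Since $I_{coll}$ also conserves momentum, the first moment of Eq.~(\ref{eq:kin}) is
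\begin{equation}
m\,\partial_tj_i+\partial_kP_{ik}=F_i,\qquad
P_{ik}=\int(d\bp)\,\frac{p_ip_k}{m}f+\lambda n^2\delta_{ik}.
\label{eq:mom}
\end{equation}
In two dimensions the trace $P_{ii}$ is twice the energy density, as in the virial theorem of the clean NLSE.\cite{Vlasov71} Multiplying Eq.~(\ref{eq:mom}) by $r_i$ and integrating gives
\begin{equation}
m\,\partial_t\int d\br\;\br\cdot\bj=2N\eps_{tot}+\int d\br\;\br\cdot\bF .
\end{equation}
The continuity equation gives $2\int d\br\,\br\cdot\bj=N\partial_t\rr$. Inserting Eq.~(\ref{eq:F}), we arrive at Eq.~(\ref{eq:main}). Integrating Eq.~(\ref{eq:mom}) without the factor $r_i$ gives Eq.~(\ref{eq:com}). No assumption about $L/l$ or $\tau_{coll}/\tau$ has been made.

\subsection{Diffusive limit}

For $L\gg l$ and $t\gg\tau$, write $f=f_0+f_1$, with $f_0$ isotropic and $f_1$ a small first angular harmonic. Let $\bj_\eps$ be the current per unit energy.

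The kernel in Eq.~(\ref{eq:K}) is a two-dimensional Coulomb field. By Gauss's law,
\begin{equation}
\int(d\bp')\,f_0(\bp')\,\frac{\bp+\bp'}{|\bp+\bp'|^2}=n^<_{\eps_\bp}\,\frac{\bp}{p^2}.
\end{equation}
To first order in $f_1$ it follows that
\begin{equation}
\bK=\int_0^\infty d\eps\;\frac{n^<_\eps}{\eps}\,\bj_\eps .
\label{eq:Kj}
\end{equation}
For $\tau_{coll}\gg\tau$ we may insert the leading-order current $\bj_\eps=-D_\eps\nabla n_\eps$. This yields Eq.~(\ref{eq:Kdiff}).

The same result can be reached without Eq.~(\ref{eq:F}). Since $I_{dis}$ vanishes for isotropic $f$, its linearization is $-f_1/\tau_{tr}$. Here $\tau/\tau_{tr}=\langle(1-\cos\theta)\,\kappa^{-2}\rangle_\theta$, where $\theta$ is the scattering angle and $\kappa$ is evaluated on $f_0$. The angular average of Eq.~(\ref{eq:Pik}) is
\begin{equation}
\Pi=\int_0^E\frac{n_{\eps'}\,d\eps'}{2\sqrt{E(E-\eps')}},\qquad
E=\frac{q^2}{8m}=\eps\sin^2\frac{\theta}{2}.
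\end{equation}
Thus $0\le\Pi\le\nu\max f$, and the expansion in $\eta$ is uniform in energy. Using $d\theta=dE/\sqrt{E(\eps-E)}$ and $1-\cos\theta=2E/\eps$, we find
\begin{equation}
\langle(1-\cos\theta)\,\Pi\rangle_\theta
=\frac{1}{\pi\eps}\int_0^\eps d\eps'\,n_{\eps'}
\int_{\eps'}^{\eps}\frac{dE}{\sqrt{(\eps-E)(E-\eps')}}
=\frac{n^<_\eps}{\eps}.
\label{eq:abel}
\end{equation}
Hence $\tilde D_\eps=\eps\tau_{tr}/m$ is given by Eq.~(\ref{eq:D}). Projecting Eq.~(\ref{eq:kin}) on the two lowest harmonics, as in Ref.~\onlinecite{SF13b}, gives the corrected nonlinear diffusion equation
\begin{equation}
\partial_tn_\eps+(\nabla-\nabla\vartheta\,\partial_\eps)\cdot\bj_\eps=\nu I_{coll},\qquad
\bj_\eps=-\tilde D_\eps(\nabla-\nabla\vartheta\,\partial_\eps)\,n_\eps .
\end{equation}
At first order in $\lambda$ its total current is $\bj=-(\tau/m)\nabla\big(\int\eps n_\eps d\eps+\lambda n^2\big)+4\lambda\bK$, with $\bK$ from Eq.~(\ref{eq:Kdiff}). This agrees with Eqs.~(\ref{eq:F}) and (\ref{eq:mom}).

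\subsection{Solution at first order in the nonlinearity}

Since $S$ already carries a factor $\lambda$, we evaluate it on the linear solution
\begin{equation}
n_\eps(\br,t)=\int d\bx\;G_{D_\eps t}(\br-\bx)\,n^0_\eps(\bx),\qquad
G_a(\br)=\frac{e^{-r^2/4a}}{4\pi a}.
\label{eq:lin}
\end{equation}
The initial distribution $n^0_\eps(\bx)$ is assumed bounded and rapidly decreasing in $\eps$ and $\bx$. For a pair of initial points $(\eps,\bx)$ and $(\eps',\bx')$ define
\begin{equation}
\Sigma=\eps+\eps',\qquad\brho=\bx'-\bx,\qquad
{\bf c}=\frac{\eps'\bx+\eps\bx'}{\Sigma},\qquad\zeta=\frac{\rho^2}{4D_\Sigma t}.
\end{equation}
Let $d\mu=n^0_\eps(\bx)\,n^0_{\eps'}(\bx')\,d\eps\,d\eps'\,d\bx\,d\bx'$, restricted to $\eps'<\eps$. The integrals over $\br$ and $t$ are done in Appendix~\ref{app:int}. They give
\begin{align}
\rr-\langle r_0^2\rangle-4D_{\eps_{tot}}t
&=\frac{4\lambda}{\pi N}\int\frac{d\mu}{\Sigma}
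\left[\frac{\eps'}{\Sigma}E_1(\zeta)+\frac{{\bf c}\cdot\brho}{\rho^2}\,e^{-\zeta}\right],
\label{eq:sol}\\
{\bf X}(t)-{\bf X}(0)&=\frac{2\lambda}{\pi N}\int\frac{d\mu}{\Sigma}\,
\frac{\brho}{\rho^2}\,e^{-\zeta}.
\label{eq:solX}
\end{align}

To take $t\to\infty$, write $E_1(\zeta)=-\ln\zeta-C+{\rm Ein}(\zeta)$, where $C$ is Euler's constant. The function ${\rm Ein}(\zeta)=\int_0^\zeta ds\,(1-e^{-s})/s$ grows only logarithmically and decreases monotonically to zero as $\zeta\to0$. The singularities $1/\Sigma$ and $1/\rho$ are integrable with respect to $d\mu$, also when multiplied by logarithms. By dominated convergence, all terms tend to constants except the $\ln t$ contained in $-\ln\zeta$. Its coefficient is $(4\lambda/\pi N)\int d\mu\,\eps'/\Sigma^2=A$. This establishes Eq.~(\ref{eq:log}).

For the two packets of Eq.~(\ref{eq:drift}), pairs within one packet drop out of Eq.~(\ref{eq:solX}) by symmetry. For the remaining pairs at $t\to\infty$, Gauss's law replaces $\brho/\rho^2$ by its value between the two centers. This gives Eq.~(\ref{eq:drift}).

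\subsection{From ballistic to diffusive motion}

For an isotropic source of size $L_0\ll l$, the term $S$ can be followed through the whole crossover, for all $t\gg mL_0/p_{typ}$. The linear kinetic equation has the exact solution\cite{Paasschens97}
\begin{equation}
\nu f=Nw(\eps)\,e^{-t/\tau}\left[\delta(\br-\bv t)
+\frac{e^{s/v\tau}\,\Theta(vt-r)}{2\pi v\tau\,(vt-r\cos\phi)}\right],
\qquad s=\sqrt{v^2t^2-r^2},
\end{equation}
where $\phi$ is now the angle between $\bv$ and $\br$. At fixed $r$ and $\eps$ the angular distribution is a Poisson kernel. Its harmonics are $\langle e^{ik\phi}\rangle=z^{|k|}$, with $z=r/(vt+s)$. The unscattered part corresponds to $z=1$.

Represent vectors by complex numbers, with $\br$ along the real axis. The kernel of Eq.~(\ref{eq:K}) becomes $1/(pe^{-i\phi}+p'e^{-i\phi'})$. For $p'<p$ its angular average is
\begin{equation}
\sum_{k=0}^\infty\frac{(-p'z')^k\,z^{k+1}}{p^{k+1}}=\frac{z}{p+p'zz'}.
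\end{equation}
Therefore
\begin{equation}
S(t)=\frac{8\lambda}{N}\int d\br\int d\eps\,d\eps'\;n_\eps n_{\eps'}\,
\frac{r\,z_>}{p_>+p_<z_>z_<},
\label{eq:cross}
\end{equation}
where the subscripts refer to the larger and the smaller energy. The integrand is positive, so $S$ has the sign of $\lambda$ at all times.

For $t\ll\tau$ we have $z=1$ and $n=Nm\,w(mr^2/2t^2)/2\pi t^2$. Then $S=(2\lambda N/\pi t)\int w^2d\eps$. For $t\gg\tau$ we have $z\simeq r/2vt$ and $n_\eps=NwG_{D_\eps t}$. Then $S=A/t$, in agreement with Eq.~(\ref{eq:log}).

\section{Expansion in the presence of collisions}
\label{sec:coll}

For the NLSE the collision rate is $1/\tau_{coll}\sim\lambda^2n^2/\eb$.\cite{SF13a} In a diffusing packet $n\sim N/D_{\eb}t$. Both $\lambda n/\eb$ and the number of collisions a typical particle has yet to undergo therefore fall as $1/t$. The first-order solution can be restarted from a late time, with the spectrum reached by then. On this power counting, higher orders add to $\partial_t\rr$ terms of order $t^{-2}$, up to logarithms. They affect only the constant in Eq.~(\ref{eq:log}).

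For a Bose gas with small occupation numbers, the collision integral of Ref.~\onlinecite{SF13b} gives $1/\tau_{coll}\sim m\lambda^2n$. The ratio $t/\tau_{coll}\sim m\lambda^2N/D_{\eb}$ is then constant. If it is large, the late stage has $\tau\ll\tau_{coll}\ll t$, and $n_\eps=(n/T)e^{-\eps/T}$ with a local temperature $T(\br,t)$. Equation~(\ref{eq:Kdiff}) becomes
\begin{equation}
\bK=-\frac{\tau}{4m}\left(\nabla n^2+n^2\nabla\ln T\right).
\label{eq:Kth}
\end{equation}
The profiles are needed only at zeroth order in $\eta$. The number and energy balances are then
\begin{equation}
\partial_tn=\frac{\tau}{m}\nabla^2(nT),\qquad
\partial_t(nT)=\frac{\tau}{m}\nabla^2(2nT^2).
\label{eq:hydro}
\end{equation}

Let $tn$ and $T$ depend only on $\xi=mr^2/4\tau t$. Equations~(\ref{eq:hydro}) hold if each flux equals $\br/2t$ times the corresponding density. This means $\partial_\xi(nT)=-n$ and $\partial_\xi(2nT^2)=-nT$. Together these give $\partial_\xi T=1/2$ and $n\propto T^{-3}$. Fixing the particle number and the energy, we obtain the exact solution
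\begin{equation}
n=\frac{N}{2\pi D_{\eb}t}\left(1+\frac{r^2}{4D_{\eb}t}\right)^{-3},\qquad
T=\frac{\eb}{2}\left(1+\frac{r^2}{4D_{\eb}t}\right).
\label{eq:selfsim}
\end{equation}
Here $n^2\nabla\ln T=-\frac16\nabla n^2$ and $\int d\br\,n^2=N^2/5\pi D_{\eb}t$. Hence
\begin{equation}
S=\frac56\,\frac{4\tau E_{int}}{mN}=\frac{2\lambda N}{3\pi\eb\,t},
\end{equation}
which is Eq.~(\ref{eq:Ath}). Local equilibrium fails in the far tail, whose weight vanishes as $t/\tau_{coll}\to\infty$. We have not shown that other initial profiles converge to Eq.~(\ref{eq:selfsim}).

Finally, consider the hydrodynamic case $\tau_{coll}\ll\tau$. The distribution is a Maxwellian with a small drift velocity, so $\bj_\eps=\bj\,\eps\,e^{-\eps/T}/T^2$. Equation~(\ref{eq:Kj}) gives $\bK=n\bj/2T$. For a cloud of uniform temperature, $\bj=-(\tau/m)T\nabla n$ at leading order. Then $\bK=-(\tau/4m)\nabla n^2$ once more, and the doubling (\ref{eq:double}) holds in this limit too.

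\section{Conclusion}
\label{sec:concl}

A weakly nonlinear packet acts on itself in two ways at first order: it exerts a pressure, and it screens the disorder. The pressure alone gives the linear law (\ref{eq:old}). Both together give Eq.~(\ref{eq:main}), which also covers ballistic motion and frequent collisions.

Like Eq.~(\ref{eq:old}), our results neglect localization. For a diffusive packet of initial size $L_0$ and initial nonlinearity $\eta_0$, we have $|A|\sim\eta_0L_0^2$, and the logarithm sets in at $t_0=L_0^2/D_{\eb}$. Weak localization changes $\rr$ by about $(t/m)\ln(t/\tau)$. Up to logarithms, the new term is the larger one for $t/t_0\ll\eta_0\eb\tau$. This range is wide whenever $\eta_0\gg1/\eb\tau$, which is also the condition for the nonlinear term in Eq.~(\ref{eq:old}) to be significant. Collisions are negligible throughout if $\eta_0^2\eb t_0\ll1$. The two conditions are compatible: take $\eta_0=(\eb\tau)^{-2/3}$ and $\eb\tau\to\infty$ at fixed $L_0/l$.

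We have not tested the results numerically. The part of $\rr$ that is odd in $\lambda$ would test Eq.~(\ref{eq:gauss}) without adjustable parameters. The displacement (\ref{eq:drift}) offers a sharper test, because it vanishes both for linear waves and in the unscreened theory.

\appendix

\section{Integrals for the diffusive solution}
\label{app:int}

Let $a=D_\eps t$, $a'=D_{\eps'}t$ and $h=a+a'=D_\Sigma t$. We use
\begin{equation}
G_a(\br-\bx)\,G_{a'}(\br-\bx')=G_h(\brho)\,G_{aa'/h}(\br-{\bf c}),
\end{equation}
together with ${\bf c}-\bx=a\brho/h$ and $\nabla G_a(\br)=-\br\,G_a(\br)/2a$. The Gaussian moments give
\begin{align}
-\int d\br\;G_{a'}(\br-\bx')\,\nabla G_a(\br-\bx)&=G_h(\brho)\,\frac{\brho}{2h},\\
-\int d\br\;G_{a'}(\br-\bx')\;\br\cdot\nabla G_a(\br-\bx)
&=G_h(\brho)\,\frac{4a'+{\bf c}\cdot\brho}{2h}.
\label{eq:A2}
\end{align}
Neither ${\bf c}$ nor $a'/h=\eps'/\Sigma$ depends on time, and $(\tau/m)\,dt=dh/\Sigma$. The two time integrals needed are
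\begin{equation}
\int_0^h dh'\,G_{h'}(\brho)=\frac{E_1(\zeta)}{4\pi},\qquad
\int_0^h\frac{dh'}{h'}\,G_{h'}(\brho)=\frac{e^{-\zeta}}{\pi\rho^2}.
\end{equation}
Inserting Eqs.~(\ref{eq:Kdiff}) and (\ref{eq:lin}) into the diffusive limits of Eqs.~(\ref{eq:main}) and (\ref{eq:com}) now gives Eqs.~(\ref{eq:sol}) and (\ref{eq:solX}).

For the Gaussian packet, $n_\eps=Nw(\eps)\,G_a(\br)$ with $a=\langle r_0^2\rangle/4+D_\eps t$. Equation~(\ref{eq:A2}) with $\bx=\bx'=0$ yields
\begin{equation}
S=\frac{4\lambda N\tau}{\pi m\eb^2}\int_0^\infty d\Sigma\;e^{-\Sigma/\eb}
\int_0^{\Sigma/2}d\eps'\,\frac{a'}{(a+a')^2}.
\end{equation}
Integrating over $\eps'$ and time, and setting $x=\Sigma/\eb$, we get
\begin{equation}
\int_0^tS\,dt'=\frac{\lambda N}{2\pi\eb}\int_0^\infty dx\;e^{-x}
\left[\ln\Big(1+\frac xy\Big)+\frac{x}{x+y}\right].
\end{equation}
The two terms integrate to $e^yE_1(y)$ and $1-ye^yE_1(y)$. Their sum gives Eq.~(\ref{eq:gauss}).

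\section{Two checks}
\label{app:checks}

{\it Degenerate electrons.} For a weak interaction $V_0(q)$, Zala, Narozhny and Aleiner found the ballistic correction to the conductivity
$\delta\sigma/\sigma=-(m/\pi)\,[2V_0(2k_F)-V_0(0)]\,T/\eps_F$, see Eq.~(2.13) of Ref.~\onlinecite{ZNA01}. For a contact interaction each spin component is screened by the other. Our Eq.~(\ref{eq:D}) then applies with $2\lambda\to V_0$ and $n_\eps=\nu n_F(\eps)$, where $n_F$ is the Fermi function. Integrating by parts,
\begin{equation}
\sigma\propto\int d\eps\,(-\partial_\eps n_F)\,(\eps+2V_0n^<_\eps)
=\int d\eps\,(n_F+2\nu V_0n_F^2)\simeq\eps_F+2\nu V_0(\eps_F-T).
\end{equation}
The temperature-dependent part is $\delta\sigma/\sigma=-(m/\pi)V_0T/\eps_F$, in agreement with their result.

{\it Moving condensate.} A condensate with velocity ${\bf V}$ has $f=(2\pi)^2n\,\delta(\bp-m{\bf V})$ and no exchange term, so $2\lambda\to\lambda$. The function $\Pi/\kappa$ is then the Bogoliubov response, and $\bK=n^2{\bf V}/2mV^2$. Equation~(\ref{eq:F}) gives
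\begin{equation}
\bF=-\frac{mn}{\tau}\,{\bf V}\left(1-\frac{c_s^2}{V^2}\right),\qquad c_s^2=\frac{\lambda n}{m}.
\end{equation}
This reproduces the dependence $F\propto(V^2-c_s^2)/V$ found by Astrakharchik and Pitaevskii\cite{AP04} for supersonic flow past a weak point impurity in two dimensions.

\end{document}
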